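\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\operatorname{\mathsf P}}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\are}{\operatorname{ARE}}
\newcommand{\ii}[1]{\mathbf I\{#1\}}
\newcommand{\no}[1]{\langle#1\rangle}
\newcommand{\s}{\mathbf s}
\newcommand{\uu}{\mathbf u}
\newcommand{\yy}{\mathbf y}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\0}{\mathbf 0}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varepsilon}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1.}\quad}

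\title{A coupling proof of the power and efficiency theorems for $p$-mean tests in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p\in[-\infty,\infty]$, Pinelis characterized the high-dimensional alternatives against which the $p$-mean test of asymptotic size $\al$ has asymptotic power $\be$. We give a short proof of this theorem. By the Poisson representation of the noncentral $\chi^2$ law, the data under the alternative can be obtained from the null data by enlarging a random set of coordinates. For $p<-1$ this in effect reduces the dimension, and for $-1\le p<\infty$ it translates the statistic by an almost constant amount. So limit laws are needed only under the null hypothesis, where the summands are i.i.d. The proof gives the power function uniformly over all alternatives. We also deduce Pinelis's formula for the asymptotic efficiency relative to the likelihood ratio test.
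\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Suppose that we observe $\Z+\s$, where $\Z$ is a standard normal vector in $\R^d$, and wish to decide whether $\s=\0$. The likelihood ratio test looks at the Euclidean norm of the observation. Its natural competitors look at the $p$-mean $\no\yy_p:=(\frac1d\sum|y_j|^p)^{1/p}$, for some $p\in[-\infty,\infty]$. To compare these tests as $d\to\infty$, one needs to know which shifts $\s$ raise the rejection probability from $\al$ to a prescribed $\be$.

The complete answer is the central theorem of Pinelis \cite[Theorem~2.6]{pin}: these shifts are the solutions of one explicit relation $\sum f_p(s_j)\sim K_p\ka_p(d)$. His proof has ten cases. For finite $p$, it establishes a limit law for the non-identically distributed variables $|Z_j+s_j|^p$ (or their logarithms), by the general criterion for convergence of triangular arrays or by the Berry--Esseen bound. This takes a series of moment estimates \cite[Lemmas~4.1--4.5]{pin} and a smallness assumption on $\s$. The assumption is then removed by a monotonicity result from \cite{schur}. The closest later work is that of Kock and Preinerstorfer \cite{kp}, who characterize the alternatives with power tending to $1$ when $p\in(0,\infty]$; see also \cite{is}. We know of no other proof of the full theorem.

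Our proof starts from the identity in distribution
\[
(Z+s)^2\overset{\mathrm D}=Z^2+\eta_1+\dots+\eta_N,
\]
where $Z$ is standard normal, the $\eta_i$ are $\chi^2_2$, $N$ is Poisson with mean $s^2/2$, and all are independent. Thus a shift leaves $|Z_j|$ unchanged with probability $e^{-s_j^2/2}$, and otherwise enlarges it. There are three cases.
\begin{itemize}
\item If $p<-1$, the statistic is governed by the coordinates nearest to $0$, and the enlarged ones drop out. What remains is the null statistic in dimension about $\sum e^{-s_j^2/2}$.
\item If $-1\le p<\infty$, the statistic is the null statistic plus a sum of independent nonnegative increments. This sum is almost constant, by Chebyshev's inequality.
\item If $p=\infty$, the acceptance probability is a product, and one only has to check that it is insensitive to the choice of the critical value.
\end{itemize}
No limit criterion has to be verified for the shifted summands, no smallness assumption on $\s$ is made, and no result of \cite{pin,schur} is used.

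The Poisson representation is classical; see \cite{bg} for the mixture form and \cite{siegel} for the compound Poisson term. The mixture form is mentioned in the introduction of \cite{pin}, but plays no part in the proofs there. Our contribution is its use as a coupling in this problem. The bound that we use for $p=\infty$ is an elementary relative of the anti-concentration inequalities of \cite{cck}. It rests on the standard fact that the likelihood ratio order implies the hazard rate order \cite[Section~1.C]{ss}.

Section~\ref{results} states the characterization theorem and the resulting formula for the relative efficiency. Section~\ref{key} reduces both to propositions on Gaussian shifts, and Section~\ref{lemmas} lists the lemmas. The main proposition is proved in Section~\ref{main}, the other two in Section~\ref{rest}, and the lemmas in Section~\ref{lemproofs}. A reader interested only in the characterization theorem can skip Section~\ref{rest} and Lemma~\ref{lem:f}.

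\section{Statements and discussion of results}\label{results}

\subsection{Observations, tests, and admissible pairs}

The setting and terminology are those of \cite{pin}. For each $d$, let $\X_1,\X_2,\dots$ be i.i.d.\ vectors in $\R^d$ with mean $\bt$, and let $\overline\X_n$ be the average of the first $n$. For $\bt$ near $\0$, their covariance matrix is continuous in $\bt$ and $\E_{\bt}\|\X_1-\bt\|^3$ is bounded. At $\bt=\0$ the covariance matrix is the identity. The $p$-mean test rejects the hypothesis $\bt=\0$ when $\sqrt n\,\no{\overline\X_n}_p>c$. Here $\no\yy_{-\infty}=\min|y_j|$, $\no\yy_0=\prod|y_j|^{1/d}$, $\no\yy_\infty=\max|y_j|$, and $0^p=\infty$ for $p<0$.

Fix $0<\al<\be<1$. A \emph{varying} object is a term of a sequence along which $d\to\infty$. Sums over $j$ run from $1$ to $d$, and $\Rightarrow$ denotes convergence in distribution.

A varying pair $(n,\bt_1)$ is \emph{$p$-normally admissible} ($p$-NA) if
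\begin{equation}\label{eq:NA}
\sup_c\big|\PP_{\bt}(\sqrt n\,\no{\overline\X_n}_p\le c)-\PP(\no{\Z+\sqrt n\,\bt}_p\le c)\big|\to0
\quad\text{for }\bt\in\{\0,\bt_1\}.
\end{equation}
Consider the varying critical values $c$ for which the size of the test tends to $\al$. The pair is \emph{$p$-weakly asymptotically sufficient} ($p$-weakly-AS) if the power at $\bt_1$ tends to $\be$ for some such $c$. It is \emph{$p$-strongly-AS} if this happens for every such $c$.

\subsection{Description of the asymptotically sufficient pairs}

Let $Z$ be standard normal, with density $\varphi$, and put $A:=2\varphi(0)=\sqrt{2/\pi}$. For real $p$, define the increasing function $\psi_p$ on $(0,\infty)$ by
\[
\psi_p(y):=y^p\ \ (p>0),\qquad \psi_0(y):=\ln y,\qquad \psi_p(y):=-y^p\ \ (p<0).
\]

For $p\ge-\frac12$, let $G_p$ be the distribution function (d.f.) of $\mathrm N(0,\sigma_p^2)$, where $\sigma_{-1/2}^2:=A$ and $\sigma_p^2:=\Var\psi_p(|Z|)$ for $p>-\frac12$. For $p<-\frac12$, let $G_p$ be the d.f.\ with characteristic function
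\[
t\mapsto\exp\Big(ib_pt+\int_0^\infty\big(e^{ity}-1-ity\,\ii{y\le1}\big)\,\frac A{|p|}\,y^{1/p-1}\,dy\Big),
\]
where $b_p:=-A/(p+1)$ for $p\ne-1$ and $b_{-1}:=-A$. This is the stable law denoted by $\Phi_{p,b_p}$ in \cite{pin}. A nondegenerate stable d.f.\ is continuous, and it is strictly increasing where its value lies in $(0,1)$ \cite[Chapter~2]{il}. So the quantiles $G_p^{-1}(\al)$ and $G_p^{-1}(\be)$ are unique.

Put
\[
c_{d,\al}:=\Big(2\ln\frac d{\sqrt{\pi\ln d}\;|\ln(1-\al)|}\Big)^{1/2},
\]
and define $f_p$, $\ka_p$ and $K_p$ by
\begin{align*}
f_p(s)&:=\begin{cases}
e^{-s^2/2},&-\infty\le p<-1,\\
\E(|Z|^{-1}\wedge d)-\E(|Z+s|^{-1}\wedge d),&p=-1,\\
\E\psi_p(|Z+s|)-\E\psi_p(|Z|),&-1<p<\infty,\\
\ln\PP(|Z|\le c_{d,\al})-\ln\PP(|Z+s|\le c_{d,\al}),&p=\infty;
\end{cases}\\
\ka_p(d)&:=\begin{cases}
d^{|p|\wedge1},&-\infty\le p<-\frac12,\\
(d\ln d)^{1/2},&p=-\frac12,\\
d^{1/2},&-\frac12<p<\infty,\\
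1,&p=\infty;
\end{cases}\\
K_p&:=\begin{cases}
\ln\be/\ln\al,&p=-\infty,\\
[G_p^{-1}(\be)/G_p^{-1}(\al)]^{1/p},&-\infty<p<-1,\\
G_p^{-1}(\be)-G_p^{-1}(\al),&-1\le p<\infty,\\
\ln(1-\al)-\ln(1-\be),&p=\infty.
\end{cases}
\end{align*}
These formulas reproduce the nine rows of the table in \cite[Theorem~2.6]{pin}.

\begin{theorem}[{Pinelis \cite[Theorem~2.6 and Proposition~2.4]{pin}}]\label{th:AS}
Let $p\in[-\infty,\infty]$, let $(n,\bt_1)$ be a $p$-NA pair, and put $\s:=\sqrt n\,\bt_1$. Then each of the properties ``$p$-weakly-AS'' and ``$p$-strongly-AS'' is equivalent to
\begin{equation}\label{eq:AS}
\sum f_p(s_j)\sim K_p\,\ka_p(d).
\end{equation}
\end{theorem}

Accordingly, we call such pairs simply $p$-AS.

\subsection{Asymptotic relative efficiency}

Let $\uu$ be a varying vector with $\no\uu_2=1$. Call $(n_p,n_2,\bt_1)$ a \emph{triple for $\uu$} if $\bt_1$ is a positive multiple of $\uu$ and $(n_q,\bt_1)$ is $q$-NA and $q$-AS for $q=p$ and $q=2$. Define $\are_{p,2,\uu}$ as the limit of $n_2/n_p$ in $[0,\infty]$, if this limit exists and is common to all triples for $\uu$. If there is no such triple, put $\are_{p,2,\uu}:=0$.

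For $p\in(-\frac12,\infty)$, let
\[
\gamma_p:=\tfrac{|p|}2\E|Z|^p\ \ (p\ne0),\qquad\gamma_0:=\tfrac12,\qquad a_p:=\sqrt2\,\gamma_p/\sigma_p.
\]
The formula for the absolute moments of $Z$ turns $a_p$ into the Gamma-function expression given in \cite{pin}. For $p\in(-\frac12,2)$, let
\[
\no\uu_{p,2}:=\inf\Big\{v>0:\sum g_p(u_j/v)\le K_p\,d^{1/2}\Big\}.
\]
Here $g_p:=f_p$ for $p<0$, $g_p(s):=s^2\wedge|s|^p$ for $p>0$, and $g_0(s)$ equals $s^2/e^2$ for $|s|\le e$ and $\ln|s|$ otherwise. We write $a\ll b$ or $b\gg a$ for $a=o(b)$.

\begin{theorem}[{Pinelis \cite[Theorem~2.14]{pin}}]\label{th:are}
The efficiency is given by the following table. In line~3 the assertion is conditional on the existence of $\are_{p,2,\uu}$. In the other lines existence is part of the assertion.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l}
line&$p$&condition on $\uu$&$\are_{p,2,\uu}$\\\hline
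1&$[-\infty,-\frac12]$&none&$0$\\
2&$(-\frac12,2)$&$\no\uu_{p,2}\ll d^{1/4}$&$0$\\
3&$(-\frac12,2)$&$\liminf\no\uu_{p,2}/d^{1/4}>0$&in $(0,a_p]$\\
4&$(-\frac12,2)$&$\uu=(1,\dots,1)$&$a_p$\\
5&$2$&none&$a_2=1$\\
6&$(2,\infty)$&$\no\uu_p\ll d^{(p-2)/(4p)}$&$a_p$\\
7&$(2,\infty)$&$\no\uu_p\gg d^{(p-2)/(4p)}$&$\infty$\\
8&$\infty$&$\no\uu_\infty\ll d^{1/4}\sqrt{\ln d}$&$0$\\
9&$\infty$&$\no\uu_\infty\gg d^{1/4}\sqrt{\ln d}$&$\infty$
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
The covariance of $\psi_p(|Z|)$ and $Z^2$ is $2\gamma_p$, so $a_p$ is their correlation coefficient. Hence $a_p<1$ for $p\ne2$. This inequality, checked in \cite{pin} with the help of computer algebra, is a case of Gurland's inequality \cite{gurland}. We do not revisit the further results of \cite{pin} on the Schur monotonicity and the range of $\are_{p,2,\uu}$.
\end{remark}

\section{Key propositions, and proofs of the theorems}\label{key}

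\subsection{Statements of key propositions}

Put $\Delta_p(\s):=\sum f_p(s_j)/\ka_p(d)$ and
\[
\Pi_p(x):=\begin{cases}
\al^x,&p=-\infty,\\
G_p\big(x^p\,G_p^{-1}(\al)\big),&-\infty<p<-1,\\
G_p\big(G_p^{-1}(\al)+x\big),&-1\le p<\infty,\\
1-(1-\al)e^{-x},&p=\infty.
\end{cases}
\]
The domain of $\Pi_p$ is $[0,1]$ if $p<-1$ and $[0,\infty]$ otherwise. It contains $\Delta_p(\s)$, because $f_p\ge0$ by Lemma~\ref{lem:coupling} below. For $-\infty<p<-1$, Lemma~\ref{lem:null}(i) shows that $G_p^{-1}(\al)>0$. In every case $\Pi_p$ is continuous and monotone, and it takes the value $\be$ only at the point $K_p$, which is interior to the domain.

\begin{proposition}\label{prop:power}
Let $p\in[-\infty,\infty]$, and let $c$ vary so that $\PP(\no\Z_p>c)\to\al$. Then
\[
\sup_{\s\in\R^d}\big|\PP(\no{\Z+\s}_p>c)-\Pi_p(\Delta_p(\s))\big|\to0.
\]
\end{proposition}

For $0<p<\infty$, this approximation to the power is pointed out in \cite[Remark~2.9]{pin}. Since it is uniform, Theorem~\ref{th:AS} also holds for the limits along filters that are allowed in \cite{pin}.

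The next two propositions are needed only for Theorem~\ref{th:are}. In both, $\s=\tau d^{-1/4}\uu$ is a varying vector satisfying \eqref{eq:AS}, with $\tau>0$ and $\no\uu_2=1$. Thus $\|\s\|^2=\tau^2\sqrt d$.

\begin{proposition}\label{prop:exist}
If such a vector $\s$ exists, then there is a triple for $\uu$.
\end{proposition}

\begin{proposition}\label{prop:tau}
Under the conditions of the lines of Theorem~\ref{th:are}:
\begin{itemize}
\item $\tau\to\infty$ in lines 1, 2, 8, and $\tau\to0$ in lines 7, 9;
\item $\tau^2\to K_p/\gamma_p$ in lines 4, 5, 6;
\item $\tau=O(1)$ and $\liminf\tau^2\ge K_p/\gamma_p$ in line 3.
\end{itemize}
\end{proposition}

\subsection{Proofs of the results stated in Section~\ref{results}}

\begin{proof}[Proof of Theorem~\ref{th:AS}]
By \eqref{eq:NA}, the size and the power may be replaced by $\PP(\no\Z_p>c)$ and $\PP(\no{\Z+\s}_p>c)$. Critical values with size tending to $\al$ exist, since $\no\Z_p$ has a continuous d.f. For all of them the power is $\Pi_p(\Delta_p(\s))+o(1)$, by Proposition~\ref{prop:power}. So both properties are equivalent to $\Pi_p(\Delta_p(\s))\to\be$, that is, to $\Delta_p(\s)\to K_p$.
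\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:are}]
Take a triple for $\uu$ and write $\sqrt{n_p}\,\bt_1=\tau d^{-1/4}\uu$. As $f_2(s)=s^2$, Theorem~\ref{th:AS} gives $n_2\|\bt_1\|^2\sim K_2\sqrt d$, whence $n_2/n_p\sim K_2/\tau^2$. Also $K_2\gamma_p/K_p=a_p$ for $p\in(-\frac12,\infty)$. So Proposition~\ref{prop:tau} gives the stated values whenever triples exist.

It remains to see that triples do exist in lines 3--9. By Proposition~\ref{prop:exist}, it suffices to solve \eqref{eq:AS} in the direction of $\uu$. For $p\in[0,\infty]$ this is possible because $f_p$ is continuous and unbounded, with $f_p(0)=0$. For $p<0$, take $\s=\uu/\no\uu_{p,2}$ in line~3, and $\s=t\uu$ with $f_p(t)=K_p/\sqrt d$ in line~4.
\end{proof}

\section{Statements of lemmas}\label{lemmas}

Given $s\in\R$, let $Z,N,\eta_1,\eta_2,\dots$ be independent, where $N$ is Poisson with mean $s^2/2$ and each $\eta_i$ is $\chi^2_2$. Put
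\[
R_k:=(Z^2+\eta_1+\dots+\eta_k)^{1/2},\qquad Y:=R_N,\qquad V:=R_1.
\]
Thus $Y=|Z|$ if $N=0$, and $Y\ge V>|Z|$ if $N\ge1$. Note that $N$ is independent of $(Z,V)$. Also $\E V^{-q}<\infty$ for $q<3$, because $V^2$ is $\chi^2_3$.

\begin{lemma}\label{lem:coupling}
$Y$ has the same distribution as $|Z+s|$.
\end{lemma}

Given $\s\in\R^d$, perform this construction independently for each $s_j$, obtaining $Z_j,N_j,V_j,Y_j$. Then $\no{\Z+\s}_p$ has the same distribution as $\no\Y_p$.

\begin{lemma}\label{lem:null}
\textup{(i)} If $-\infty<p<-1$, then $d^p\sum|Z_j|^p\Rightarrow G_p$.

\textup{(ii)} If $-1\le p<\infty$, then $m_d-\ka_p(d)^{-1}\sum\psi_p(|Z_j|)\Rightarrow G_p$ for some constants $m_d$.
\end{lemma}

\begin{lemma}\label{lem:lln}
Let $-1\le p<\infty$ and $D_j:=\psi_p(Y_j)-\psi_p(|Z_j|)$. If $\Delta_p(\s)\to x\in[0,\infty]$, then $\ka_p(d)^{-1}\sum D_j\to x$ in probability.
\end{lemma}

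\begin{lemma}\label{lem:max}
Let $Q_s(y):=\PP(|Z+s|>y)$. For all $\s\in\R^d$ and $c,c'>0$,
\[
\big|\PP(\no{\Z+\s}_\infty\le c)-\PP(\no{\Z+\s}_\infty\le c')\big|\le\Big|\ln\frac{Q_0(c)}{Q_0(c')}\Big|.
\]
\end{lemma}

\begin{lemma}\label{lem:f}
Let $-\frac12<p<\infty$. Then $f_p$ is continuous and strictly increasing in $|s|$, and $f_p(s)\sim\gamma_ps^2$ as $s\to0$. If $p<0$, then $f_p$ is bounded. If $p\ge0$, then $f_p(s)\sim\psi_p(|s|)$ as $|s|\to\infty$. If $p\le2$, then $f_p(s)\le\gamma_ps^2$ for all $s$.
\end{lemma}

\section{Proof of Proposition~\ref{prop:power}}\label{main}

The function $\Pi_p$ is continuous on a compact domain. Passing to subsequences, it therefore suffices to take a varying $\s$ with $\Delta_p(\s)\to x$ and show that
\[
\PP(\no\Y_p>c)\to\Pi_p(x).
\]
Note that $c>0$ eventually, because $\al<1$.

\subsection{Case: $p\in[-\infty,-1)$}

Let $r:=|p|\in(1,\infty]$, and let $T_m$ be the $\ell^r$ norm of $(1/Z_1,\dots,1/Z_m)$. Then $T_m/m\Rightarrow\xi$, where $\xi>0$ has a continuous d.f.\ $H$. For $r<\infty$ this is Lemma~\ref{lem:null}(i), with $H(t)=G_p(t^r)$ for $t>0$. For $r=\infty$,
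\[
\PP(T_m/m\le t)=\PP\big(|Z|\ge\tfrac1{mt}\big)^m\to e^{-A/t}=:H(t).
\]
In both cases $\Pi_p(x)=\PP\big(x\xi<H^{-1}(\al)\big)$.

Let $T$ be the $\ell^r$ norm of $(1/Y_j)_{j\le d}$. The event $\no\Y_p>c$ has the form $T/d<t$, where $t$ does not depend on $\s$. The condition on the size forces $t\to H^{-1}(\al)$. So it is enough to prove that $T/d\Rightarrow x\xi$.

Let $J:=\{j:N_j=0\}$ and $M:=|J|$. Since $\E M=\sum e^{-s_j^2/2}$ and $\Var M\le d$, we have $M/d\to x$ in probability. Let $T'$ be the $\ell^r$ norm of $(1/Z_j)_{j\in J}$. As $J$ is independent of $\Z$, the variable $T'$ is distributed as $T_M$, with $M$ independent of $(T_m)$. Hence $T'/d\Rightarrow x\xi$; for $x=0$, use the tightness of $(T_m/m)$.

Finally, $Y_j=|Z_j|$ on $J$ and $Y_j\ge V_j$ off $J$. With $q:=r\wedge2\in(1,2]$, the triangle inequality and $\E V^{-q}<\infty$ give
\[
0\le T-T'\le\Big(\sum V_j^{-q}\Big)^{1/q}=O_{\PP}(d^{1/q})=o_{\PP}(d).
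\]
Thus $T/d\Rightarrow x\xi$.

\subsection{Case: $p\in[-1,\infty)$}

Put $S(\yy):=m_d-\ka_p(d)^{-1}\sum\psi_p(|y_j|)$. The event $\no\yy_p>c$ has the form $S(\yy)<t$. By Lemma~\ref{lem:null}(ii), $S(\Z)\Rightarrow G_p$, and so $t\to G_p^{-1}(\al)$. By Lemma~\ref{lem:lln} and Slutsky's theorem,
\[
\PP(S(\Y)<t)=\PP\Big(S(\Z)<t+\ka_p(d)^{-1}\sum D_j\Big)\to G_p\big(G_p^{-1}(\al)+x\big).
\]

\subsection{Case: $p=\infty$}

The condition on the size says that $(1-Q_0(c))^d\to1-\al$, or equivalently $d\,Q_0(c)\to|\ln(1-\al)|$. The value $c_{d,\al}$ also satisfies this condition, because $Q_0(y)\sim2\varphi(y)/y$ as $y\to\infty$ and $c_{d,\al}\sim\sqrt{2\ln d}$. Hence $Q_0(c)/Q_0(c_{d,\al})\to1$, and by Lemma~\ref{lem:max} we may take $c=c_{d,\al}$. Then, by the definition of $f_\infty$,
\[
\PP(\no\Y_\infty\le c)=(1-Q_0(c))^d\,e^{-\Delta_\infty(\s)}\to(1-\al)e^{-x}.
\]
This completes the proof of Proposition~\ref{prop:power}.\qed

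\section{Remaining proofs of the propositions of Section~\ref{key}}\label{rest}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\s^{(p)}:=\s$, and let $\s^{(2)}$ be the positive multiple of $\uu$ with $\|\s^{(2)}\|^2=K_2\sqrt d$. For $q\in\{p,2\}$, put $\bt_1:=\vp\uu$ and $n_q:=\lceil\|\s^{(q)}\|^2/\|\bt_1\|^2\rceil$.

Fix $d$ and let $\vp\downarrow0$. Then $n_q\to\infty$ and $\sqrt{n_q}\,\bt_1\to\s^{(q)}$. By Lyapunov's theorem, $\sqrt{n_q}\,\overline\X_{n_q}$ converges in distribution to $\Z$ under $\PP_\0$, and to $\Z+\s^{(q)}$ under $\PP_{\bt_1}$. The $q$-means of these limits have continuous d.f.'s. So the d.f.'s converge uniformly, and the suprema in \eqref{eq:NA} tend to $0$. Also $\Delta_q(\sqrt{n_q}\,\bt_1)\to\Delta_q(\s^{(q)})$, by continuity.

Now choose $\vp$, depending on $d$, so that all these errors are below $1/d$. Both pairs are then NA, and they are AS by Theorem~\ref{th:AS}.
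\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tau}]\

\case{Line 1}
We must show that $\|\s\|^2\gg\sqrt d$. If $p<-1$, then $K_p<1$ and
\[
\tfrac12\|\s\|^2\ge\sum(1-e^{-s_j^2/2})\sim(1-K_p)\,d.
\]
If $-1<p\le-\frac12$, the coupling gives $f_p(s)\le\PP(N\ge1)\E|Z|^p=O(s^2)$, and $\ka_p(d)\gg\sqrt d$. If $p=-1$, it gives $f_p(s)\le\PP(N\ge1)\E(|Z|^{-1}\wedge d)=O(s^2\ln d)$, and $\ka_p(d)/\ln d\gg\sqrt d$.

\case{Lines 2 and 3}
The lower bound in line~3 follows from $f_p(s)\le\gamma_ps^2$. For the rest, put $\tau':=d^{1/4}/\no\uu_{p,2}\in(0,\infty]$. It suffices to show that every subsequence has a further one along which $\tau$ and $\tau'$ are both eventually bounded or both tend to $\infty$.

Let $\mu$ be the probability measure on $[0,\infty]$ that gives mass $u_j^2/d$ to the point $|u_j|/d^{1/4}$, for each $j$. For $h\in\{f_p,g_p\}$ and $t>0$, put
\[
B_h(t):=d^{-1/2}\sum h(td^{-1/4}u_j)=\int\frac{h(ty)}{y^2}\,\mu(dy).
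\]
Then $B_h$ is increasing, $B_{f_p}(\tau)\to K_p$, and $\tau'=\sup\{t:B_{g_p}(t)\le K_p\}$. By Lemma~\ref{lem:f}, the integrand extends continuously to $y\in[0,\infty]$ and vanishes at $\infty$. For each $y<\infty$ it is strictly increasing in $t$, and it is unbounded in $t$ if $p\ge0$.

Pass to a subsequence along which $\mu$ converges weakly to some $\mu^*$. Then $B_h$ converges pointwise to a function $B_h^*$. This function is $0$ if $\mu^*=\delta_\infty$, and is strictly increasing otherwise. So either $B_h^*$ exceeds $K_p$ somewhere, or it is less than $K_p$ everywhere.

The same alternative holds for both choices of $h$. Indeed, $g_p=f_p$ if $p<0$, while for $p\ge0$ both limits are unbounded unless $\mu^*=\delta_\infty$. Under the first alternative $\tau$ and $\tau'$ are eventually bounded, and under the second both tend to $\infty$.

\case{Lines 4 and 5}
In line~4, \eqref{eq:AS} reads $f_p(\tau d^{-1/4})\sim K_pd^{-1/2}$. By Lemma~\ref{lem:f}, $\tau d^{-1/4}\to0$ and $\gamma_p\tau^2\to K_p$. Line~5 holds because $f_2(s)=s^2$.

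\case{Lines 6 and 7}
Put $\omega:=\no\uu_p^p/d^{(p-2)/4}$, so that $\sum|s_j|^p=\omega\tau^p\sqrt d$. By Lemma~\ref{lem:f}, $f_p(s)\ge C^{-1}(s^2+|s|^p)$ for some constant $C$, whence $\tau^2+\omega\tau^p=O(1)$. If $\omega\to\infty$, then $\tau\to0$. If $\omega\to0$, then $\omega\tau^p\to0$. By the same lemma, $|f_p(s)-\gamma_ps^2|\le\vp s^2+C_\vp|s|^p$ for every $\vp>0$. Summing over $j$ gives $\gamma_p\tau^2\to K_p$.

\case{Lines 8 and 9}
Put $c:=c_{d,\al}\sim\sqrt{2\ln d}$ and $b:=\max|s_j|=\tau d^{-1/4}\no\uu_\infty$. If line~9 fails, then $b\gg c$ along a subsequence. There $\sum f_\infty(s_j)\ge f_\infty(b)\to\infty$, contrary to \eqref{eq:AS}.

If line~8 fails, then $\tau=O(1)$ and $b\ll c$ along a subsequence. Uniformly in $|s|\le b$, we then have $Q_s(c)\to0$. Since $|Z+s|$ has density $2\varphi(y)e^{-s^2/2}\cosh sy$, eventually
\begin{align*}
\tfrac12f_\infty(s)\le Q_s(c)-Q_0(c)&\le\int_c^\infty2\varphi(y)(\cosh sy-1)\,dy\\
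&\le s^2\int_c^\infty y^2e^{by}\varphi(y)\,dy=s^2d^{-1+o(1)}.
\end{align*}
So $\sum f_\infty(s_j)\le\tau^2d^{-1/2+o(1)}\to0$, again contrary to \eqref{eq:AS}.
\end{proof}

\section{Proofs of the lemmas}\label{lemproofs}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
For $t\ge0$, both $\E e^{-tY^2}$ and $\E e^{-t(Z+s)^2}$ equal
\[
(1+2t)^{-1/2}\exp\Big(\frac{s^2}2\Big(\frac1{1+2t}-1\Big)\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:null}]
These are classical limit theorems for i.i.d.\ sums. We include the computation in order to identify the constants. For $p>-\frac12$, apply the central limit theorem.

For $p=-\frac12$, the variable $U:=|Z|^p$ satisfies $\PP(U>y)\sim Ay^{-2}$. Take $L:=d^{1/2}(\ln d)^{1/4}$. Then
\[
d\,\PP(U>L)\to0,\qquad L\ll\ka_p(d),\qquad\Var(U\wedge L)\sim2A\ln L\sim A\ln d.
\]
So we may truncate the summands at $L$ and apply Lindeberg's theorem.

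For $p<-\frac12$, put $\zeta:=(d|Z|)^p$. Fix $t$ and let $h(y):=e^{ity}-1-ity\,\ii{y\le1}$, which is $O(1\wedge y^2)$. By dominated convergence and the substitution $y=v^p$,
\[
d\E h(\zeta)=\int_0^\infty h(v^p)\,2\varphi(v/d)\,dv\to I:=\int_0^\infty h(y)\,\frac A{|p|}\,y^{1/p-1}\,dy.
\]
With $q:=|p|\wedge\frac34>\frac12$, we also have
\[
\mu_d:=d\E\zeta\,\ii{\zeta\le1}=\int_1^\infty v^p\,2\varphi(v/d)\,dv\le d^{1-q}\E|Z|^{-q}\ll\sqrt d.
\]
Thus $\E e^{it\zeta}-1=(it\mu_d+I+o(1))/d=o(d^{-1/2})$, and so $(\E e^{it\zeta})^de^{-it\mu_d}\to e^I$. This means that $d^p\sum|Z_j|^p-\mu_d+b_p\Rightarrow G_p$. If $p<-1$, then $\mu_d\to A\int_1^\infty v^p\,dv=b_p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
Write $\psi,f,\ka,\Delta$ for $\psi_p,f_p,\ka_p(d),\Delta_p(\s)$. For a single coordinate, let $D:=\psi(Y)-\psi(|Z|)\ge0$. Then $\E D=f(s)$ if $p>-1$.

\case{Case: $p\ge0$}
We claim that for each $\vp>0$ there is a constant $C_\vp$ such that
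\begin{equation}\label{eq:var}
\Var D\le\vp f(s)^2+C_\vp f(s)\quad\text{for all }s.
\end{equation}
Given this, the variable $\ka^{-1}\sum D_j$ has mean $\Delta$ and variance at most $\vp\Delta^2+C_\vp\Delta/\ka$. Its variance is therefore $o(1+\Delta^2)$, and Chebyshev's inequality finishes the proof.

To prove \eqref{eq:var}, first let $|s|\to\infty$. Then $\psi(|s|)\to\infty$ and $\psi(|Z+s|)/\psi(|s|)\to1$ in $L^2$. For $p>0$ this is dominated convergence. For $p=0$, dominated convergence handles the positive part of $\ln|Z+s|$, while the negative part has second moment at most $\int_{-1}^1\ln^2|y|\,dy$. Consequently
\begin{equation}\label{eq:L2}
D/\psi(|s|)\to1\quad\text{in }L^2,
\end{equation}
and $\Var D\le\vp f(s)^2$ for large $|s|$.

For the remaining $s\ne0$, put $\lambda:=s^2/2$ and $W_k:=\psi(R_k)-\psi(|Z|)$. Since $D=W_N$ and $W_0=0$,
\[
\frac{\E D^2}{\E D}=\frac{\sum_{k\ge1}\lambda^{k-1}\E W_k^2/k!}{\sum_{k\ge1}\lambda^{k-1}\E W_k/k!}.
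\]
The numerator is increasing in $\lambda$, and it is finite because $\E D^2<\infty$. The denominator is at least $\E W_1>0$. So the ratio is bounded for bounded $s$, which proves \eqref{eq:var}.

\case{Case: $-1\le p<0$}
Now $D=U-Y^p$, where $U:=|Z|^p$. We truncate at $\ka$. Put
\[
\tilde D:=U\wedge\ka-Y^p\wedge\ka,\qquad
\ell:=\E(U\wedge\ka-V^p\wedge\ka),\qquad
\vp_d:=\frac{\E(U\wedge\ka)^2}{\ka\ell}.
\]
The numbers $\ell$ and $\vp_d$ do not depend on $s$, and $\vp_d\to0$. Indeed, if $p>-1$, then $\ell\to\E U-\E V^p>0$, and $\E(U\wedge\ka)^2/\ka\to0$ by dominated convergence. If $p=-1$, then $\ell\to\infty$ because $\E U=\infty>\E V^{-1}$, while $\E(U\wedge\ka)^2\le2A\ka$ because $\PP(U>y)\le A/y$.

On the event $N=0$ we have $D=\tilde D=0$. On the event $N\ge1$,
\[
U\wedge\ka-V^p\wedge\ka\le\tilde D\le U\wedge\ka,\qquad0\le D-\tilde D\le(U-\ka)_+.
\]
Since $N$ is independent of $(U,V)$, the first inequality gives $\rho:=\PP(N\ge1)\le\E\tilde D/\ell$. The others then give
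\begin{align*}
\E\tilde D^2&\le\rho\E(U\wedge\ka)^2\le\vp_d\,\ka\E\tilde D,\\
\PP(D\ne\tilde D)&\le\rho\E(U\wedge\ka)^2/\ka^2\le\vp_d\E\tilde D/\ka.
\end{align*}
Moreover, $f(s)=(1+o(1))\E\tilde D$ uniformly in $s$. For $p=-1$, the two are equal by definition. For $p>-1$, we have $0\le f(s)-\E\tilde D\le\rho\E(U-\ka)_+$, and $\E(U-\ka)_+/\ell\to0$.

Hence $\ka^{-1}\sum\tilde D_j$ has a mean $\tilde\Delta\to x$ and variance at most $\vp_d\tilde\Delta$. So it tends to $x$ in probability. If $x<\infty$, we conclude by $\sum\PP(D_j\ne\tilde D_j)\le\vp_d\tilde\Delta\to0$. If $x=\infty$, we conclude by $D_j\ge\tilde D_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $q_s:=-Q_s'$ be the density of $|Z+s|$. The ratio $q_s(y)/q_0(y)=e^{-s^2/2}\cosh sy$ is nondecreasing in $y>0$. Hence $Q_s(y)\ge Q_0(y)\,q_s(y)/q_0(y)$, that is, $q_s\le Q_s\,q_0/Q_0$. So the density of $\no{\Z+\s}_\infty$ satisfies
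\[
\sum_jq_{s_j}\prod_{i\ne j}(1-Q_{s_i})\le\frac{q_0}{Q_0}\sum_jQ_{s_j}\prod_{i\ne j}(1-Q_{s_i})\le\frac{q_0}{Q_0}=-(\ln Q_0)'.
\]
The second inequality holds because the sum, evaluated at $y$, is the probability that exactly one of the $|Z_j+s_j|$ exceeds $y$. Now integrate between $c$ and $c'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
By the coupling, $f_p(s)=\E w(N)$, where $w(k):=\E\psi_p(R_k)-\E\psi_p(R_0)$. Since $R_k^2$ is $\chi^2_{2k+1}$, we have $\E R_{k+1}^p=(1+\frac p{2k+1})\E R_k^p$. Therefore
\[
w(k+1)-w(k)=\frac{|p|\E R_k^p}{2k+1}\quad(p\ne0),
\]
and differentiation in $p$ gives the value $1/(2k+1)$ for $p=0$. These increments are positive, and the first is $2\gamma_p$. So $f_p$ is an entire function of $\lambda=s^2/2$, whose derivative $\E[w(N+1)-w(N)]$ is positive and equals $2\gamma_p$ at $\lambda=0$.

The ratio of consecutive increments is $(2k+1+p)/(2k+3)$. For $p\le2$ this is at most $1$, so $w(k)\le2\gamma_pk$ and $f_p(s)\le\gamma_ps^2$. Finally, $f_p\le\E|Z|^p$ if $p<0$, and \eqref{eq:L2} gives the behavior at infinity if $p\ge0$.
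\end{proof}

\end{document}
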